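# Einstein causality and the minimal tensor product: a proof by finite matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brunetti, Fredenhagen, Imani and Rejzner proved that an additive, locally covariant quantum field theory with the split property is Einstein causal if and only if it extends to a tensor functor for the minimal $C^*$-tensor product. We give a short, elementary proof. The split property forces norms to be computed on finite matrix corners, and on such a corner there is only one $C^*$-norm. The argument approximates only one of the two commuting algebras, so it extends at once to any number of regions.

## 1. Introduction

### Previous results

Roos [Ro] showed that spacelike separated local algebras generate a tensor product, but this leaves its $C^*$-norm undetermined. For von Neumann algebras on a common Hilbert space, the split property [Bu, DL] determines the norm. A type I factor induces a tensor factorization of the Hilbert space, so the norm is the minimal one; see [Fe, §2].

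Brunetti, Fredenhagen, Imani and Rejzner [BFIR] treated the locally covariant framework of [BFV], where the algebras are abstract. They showed that spacelike separated regions, even unbounded or touching ones, generate the minimal tensor product (their Theorem 2.3). They deduced that causality is equivalent to the existence of a tensor extension (their Theorem 2.5). Theirs is the only proof I know of; the later accounts [FR, GR] refer to it.

The difficulty is that a faithful representation of the ambient algebra need not be normal on a type I subfactor, so the Hilbert space need not factorize. The proof in [BFIR] therefore approximates both local algebras by type I factors. For each pair of approximants it introduces an auxiliary region and a third type I factor, in which both approximants are normally embedded. The norm is then identified by the spatial theory of commuting type I factors, which is taken as known.

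### What is new

We replace this construction by a reduction to $n\times n$ matrices, proved in full in Section 3.

- The proof needs no factors for the second region, no auxiliary region and no enveloping factor.
- It uses no normal representations or structure theory of von Neumann algebras. It also avoids Roos's theorem and Takesaki's theorem that the spatial norm is the least $C^*$-norm.
- The second algebra can be *any* commuting $C^*$-subalgebra, so the case of many regions follows by induction. The tensor extension needs that case. The two-region statement in [BFIR] does not iterate as it stands, because a union of spacelike separated regions is disconnected.

Step 1 of our lemma is an easy instance of the known principle that conjugation preserves suprema in a $C^*$-algebra (see [Ha], and also [GU]). We prove the instance directly.

## 2. Setting and statement

The definitions are those of [BFIR].

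**Spacetimes.** The objects of $\mathbf{Loc}$ are the connected, oriented, time-oriented, globally hyperbolic spacetimes of a fixed dimension $\ge2$. Its morphisms are the isometric embeddings that preserve both orientations and have causally convex image.

A *region* is a nonempty, connected, open, causally convex subset of a spacetime. Its inclusion is a morphism of $\mathbf{Loc}$. We write $O\Subset M$ if $O$ has compact closure in $M$. Every spacetime has an *exhaustion*, that is, a cover by regions $O_1\Subset O_2\Subset\cdots$. This standard fact, also used in [BFIR], is proved in the appendix.

The category $\mathbf{Loc}^\otimes$ consists of finite disjoint unions of spacetimes, with product $\sqcup$ and unit $\varnothing$. Its morphisms restrict to morphisms of $\mathbf{Loc}$ on components, and send distinct components to spacelike separated sets.

**Algebras.** The category $\mathbf{Obs}$ consists of unital $C^*$-algebras and *embeddings*, meaning unital injective $*$-homomorphisms. With the minimal tensor product $\otimes$ and the unit $\mathbb C$, it is denoted $\mathbf{Obs}^\otimes$. As in [BFIR], associativity and unit isomorphisms are suppressed. We write $\odot$ for the algebraic tensor product.

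We use two textbook facts [Ta].

1. An injective $*$-homomorphism of $C^*$-algebras is isometric.
2. The minimal norm is the operator norm in the tensor product of any faithful representations. In particular, it is unchanged on passing to subalgebras, tensor products of embeddings are embeddings, and tensor factors may be regrouped and permuted.

**Theories.** Let $\mathfrak A:\mathbf{Loc}\to\mathbf{Obs}$ be a functor and put $\alpha_\chi=\mathfrak A(\chi)$. For a region $O\subset M$, let $\mathfrak A_M(O)$ be the image of $\mathfrak A(O)$ in $\mathfrak A(M)$. The functor is *causal* if $\alpha_{\chi_1}$ and $\alpha_{\chi_2}$ have commuting ranges whenever $\chi_1$ and $\chi_2$ have spacelike separated images in a common target.

Additivity and the two parts of the split property are the following conditions.

- **(A)** For every exhaustion $(O_j)$ of $M$, the union $\bigcup_j\mathfrak A_M(O_j)$ is norm dense in $\mathfrak A(M)$.
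- **(S1)** For every region $O\Subset M$ there is a type I factor $R\cong\mathcal B(H)$ with $\mathfrak A_M(O)\subset R\subset\mathfrak A(M)$.
- **(S2)** If $a_i\nearrow a$ is an increasing net in this $R$ and $\psi:M\to N$ is a morphism, then $\sup_i\alpha_\psi(a_i)=\alpha_\psi(a)$ in $\mathfrak A(N)$.

We assume neither separability nor the time-slice axiom.

**Theorem.** *Let $\mathfrak A$ satisfy* (A), (S1) *and* (S2).

**(i)** *Let $\chi:M\to N$ be a morphism of $\mathbf{Loc}$ and put $A=\alpha_\chi(\mathfrak A(M))$. Let $B\subset\mathfrak A(N)$ be any $C^*$-subalgebra that contains $1$ and commutes with $A$. Then $a\otimes b\mapsto ab$ extends to an isometric embedding $A\otimes B\to\mathfrak A(N)$.*

**(ii)** *The functor $\mathfrak A$ is causal if and only if it extends to a tensor functor $\mathfrak A^\otimes:\mathbf{Loc}^\otimes\to\mathbf{Obs}^\otimes$.*

Here a tensor functor sends $\varnothing$ to $\mathbb C$, and sends $\sqcup$ to $\otimes$ on objects and morphisms.

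Part (ii) is [BFIR, Theorem 2.5]. Their Theorem 2.3 is the special case of (i) in which $\mathfrak A$ is causal and $A,B$ are the algebras of two spacelike separated regions.

## 3. The matrix lemma

**Lemma.** *Let $R\cong\mathcal B(H)$ and $B$ be commuting $C^*$-subalgebras of a unital $C^*$-algebra $C$, both containing its unit. Let $P$ be the set of nonzero finite-rank projections of $R$. If $\sup P=1$ in $C$, then the multiplication homomorphism $\mu:R\odot B\to C$ is isometric for the minimal norm.*

The hypothesis means that a self-adjoint element of $C$ which dominates every $p\in P$ also dominates $1$.

**Proof.** *Step 1: finite corners determine the norm.* We claim that
$$
\|y\|=\sup_{p\in P}\|pyp\|\qquad\text{for all }y\in C,\ y\ge0. \tag{1}
$$
Let $c$ be the right-hand side, so that $c\le\|y\|$. The element $h=(1+y)^{1/2}$ is invertible. For each $p\in P$, the $C^*$-identity gives
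$$
\|hph\|=\|ph^2p\|\le1+c,\qquad\text{hence}\qquad p\le(1+c)h^{-2}.
$$
Since $\sup P=1$, we obtain $1\le(1+c)h^{-2}$. Conjugating by $h$ gives $1+y\le1+c$, which proves (1).

*Step 2: $\mu$ is isometric on each corner.* If $p\in P$ has rank $n$, then $pRp\odot B\cong\mathrm{Mat}_n(B)$ is already a $C^*$-algebra. So it suffices to show that $\mu$ is injective on it. The kernel is an ideal of a matrix ring, so it equals $\mathrm{Mat}_n(I)$, where $I=\{b\in B:pb=0\}$.

Let $b\in I$. Since $b$ commutes with $R$, the set $\{a\in R:ab=0\}$ is a nonzero two-sided ideal of $\mathcal B(H)$. It therefore contains all finite-rank operators. Applying (1) to $bb^*$ gives $b=0$.

*Step 3: conclusion.* Let $z\in R\odot B$, and put $w_p=(p\otimes1)z^*z(p\otimes1)\in pRp\odot B$. Then $\mu(w_p)=p\,\mu(z)^*\mu(z)\,p$, so Steps 1 and 2 give
$$
\|\mu(z)\|^2=\sup_{p\in P}\|\mu(w_p)\|=\sup_{p\in P}\|w_p\|_{\min}=\|z\|_{\min}^2 .
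$$
For the last equality, represent $B$ faithfully on a Hilbert space $K$ and note that $\bigcup_p(pH\otimes K)$ is dense in $H\otimes K$. ∎

## 4. Proof of the theorem

### Part (i)

Take an exhaustion $(O_j)$ of $M$. Apply (S1) to $O_j\Subset O_{j+1}$, and let $R_j$ be the image of the resulting factor in $\mathfrak A(N)$. Then
$$
\mathfrak A_N(\chi(O_j))\subset R_j\subset\mathfrak A_N(\chi(O_{j+1}))\subset A .
$$
So the $R_j$ increase, and by (A) their union is dense in $A$.

The finite-rank projections of $R_j$ increase to $1$ in $R_j$. By (S2), their supremum in $\mathfrak A(N)$ is also $1$. The Lemma now gives
$$
\Big\|\sum_{k=1}^n a_kb_k\Big\|=\Big\|\sum_{k=1}^n a_k\otimes b_k\Big\|_{\min}
$$
for $a_k\in\bigcup_jR_j$ and $b_k\in B$. Both sides are continuous in $a_1,\dots,a_n$, so the identity holds for all $a_k\in A$. ∎

### Part (ii): causality gives a tensor extension

Let $\chi_k:M_k\to N$, for $1\le k\le m$, be morphisms of $\mathbf{Loc}$ with pairwise spacelike separated images. We claim that
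$$
\bigotimes_{k=1}^m\mathfrak A(M_k)\to\mathfrak A(N),\qquad \bigotimes_k a_k\mapsto\prod_k\alpha_{\chi_k}(a_k), \tag{2}
$$
defines an embedding. For $m=0$ it is the unit map $\mathbb C\to\mathfrak A(N)$. For $m\ge1$, induction identifies $\bigotimes_{k\ge2}\mathfrak A(M_k)$ with a $C^*$-subalgebra $B\subset\mathfrak A(N)$. By causality $B$ commutes with the range of $\alpha_{\chi_1}$, so (i) proves the claim.

Define $\mathfrak A^\otimes(\bigsqcup_kM_k)=\bigotimes_k\mathfrak A(M_k)$. A morphism $\chi:\bigsqcup_kM_k\to\bigsqcup_lN_l$ consists of morphisms $\chi_k:M_k\to N_{l(k)}$. Group the components $M_k$ by their target, and let $\mathfrak A^\otimes(\chi)$ be the tensor product over $l$ of the corresponding embeddings (2). This is an embedding, and it equals $\alpha_\chi$ when source and target are connected.

Write $\iota_k$ for the inclusion of the $k$-th tensor factor. Then
$$
\mathfrak A^\otimes(\chi)\circ\iota_k=\iota_{l(k)}\circ\alpha_{\chi_k}. \tag{3}
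$$
The ranges of the $\iota_k$ generate the tensor product, so identities between homomorphisms can be checked on them. If $\chi$ maps $M_k$ into $N_l$ and $\psi$ maps $N_l$ into $L_r$, then
$$
\mathfrak A^\otimes(\psi)\,\mathfrak A^\otimes(\chi)\,\iota_k=\iota_r\,\alpha_{\psi_l}\alpha_{\chi_k}=\iota_r\,\alpha_{\psi_l\chi_k}=\mathfrak A^\otimes(\psi\chi)\,\iota_k .
$$
Likewise, (3) shows that identities are preserved and that $\mathfrak A^\otimes(\chi\sqcup\chi')$ agrees with $\mathfrak A^\otimes(\chi)\otimes\mathfrak A^\otimes(\chi')$ on each tensor factor. Thus $\mathfrak A^\otimes$ is a tensor functor.

### Part (ii): a tensor extension gives causality

This direction is formal, and we follow [BFIR]. Morphisms $\chi_1,\chi_2$ with spacelike separated images in $N$ combine to a morphism $\chi:M_1\sqcup M_2\to N$.

The inclusion $M_1\to M_1\sqcup M_2$ is $\mathrm{id}_{M_1}\sqcup(\varnothing\to M_2)$, so a tensor functor sends it to $a\mapsto a\otimes1$. Similarly, the inclusion of $M_2$ is sent to $b\mapsto1\otimes b$. Hence
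$$
\alpha_{\chi_1}(a)=\mathfrak A^\otimes(\chi)(a\otimes1)\quad\text{and}\quad\alpha_{\chi_2}(b)=\mathfrak A^\otimes(\chi)(1\otimes b)
$$
commute. This completes the proof of the Theorem. ∎

## 5. A complement on condition (S2)

This section is not needed for the proof above.

The hypothesis $\sup P=1$ cannot be deleted from the Lemma, because the minimal and maximal norms on $\mathcal B(\ell^2)\odot\mathcal B(\ell^2)$ differ [JP]. In the Theorem, however, (S2) can be relaxed. Case (a) below computes the suprema only inside a larger factor, which is the form in which [BFIR] uses (S2).

**Proposition.** *The Theorem remains true if* (S2) *is replaced by either of the following conditions.*

**(a)** *Whenever $R\subset\mathfrak A(M)$ and $\tilde R\subset\mathfrak A(N)$ are factors from* (S1) *with $\alpha_\psi(\mathfrak A(M))\subset\tilde R$, the map $\alpha_\psi:R\to\tilde R$ preserves suprema of bounded increasing nets.*

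**(b)** *The Hilbert spaces in* (S1) *can be chosen separable.*

**Proof.** We used (S2) only to obtain (1) for $R=R_j$ and $C=\mathfrak A(N)$. Exhaust $N$ by regions $U_i$ containing the relatively compact set $\chi(O_{j+1})$. Applying (S1) to $U_i\Subset N$ gives factors $\tilde R_i\supset\mathfrak A_N(\chi(O_{j+1}))\supset R_j$.

By (A), the positive elements of these factors are dense in the positive cone of $C$. Both sides of (1) are norm continuous in $y$. By Step 1 of the Lemma, it therefore suffices to show that $\sup P=1$ in each $\tilde R_i$. In case (a) this is immediate.

In case (b) we use the classical argument that the Calkin algebra has no nonzero separable representation (cf. [Ca, FF]). We may assume that $R_j=\mathcal B(\ell^2)$, since otherwise $1\in P$. Write $\sup P=1-q$ in $\tilde R_i=\mathcal B(K)$. Conjugation by unitaries of $R_j$ permutes $P$, so the projection $q$ commutes with $R_j$.

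Take uncountably many infinite subsets $s\subset\mathbb N$ with pairwise finite intersections, and let $e_s\in R_j$ be their coordinate projections. The projections $e_sq$ are pairwise orthogonal. Since $K$ is separable, $e_sq=0$ for some $s$. Choose an isometry $v\in R_j$ with $vv^*=e_s$. Then $q=v^*e_sqv=0$. ∎

## Appendix: existence of exhaustions

Write the connected manifold $M$ as an increasing union of nonempty, connected, relatively compact open sets $U_j$. Put $O_j=I^+(U_j)\cap I^-(U_j)$, an open set containing $U_j$.

- It is causally convex, because $J^\pm(I^\pm(U_j))=I^\pm(U_j)$.
- It is connected, because each of its points lies on a timelike curve in $O_j$ with endpoints in $U_j$.
- It is relatively compact, because it lies in $J^+(\overline{U_j})\cap J^-(\overline{U_j})$, which is compact by global hyperbolicity.

The $O_j$ increase and cover $M$, so each compact set $\overline{O_j}$ lies in a later $O_{j'}$. A subsequence is therefore an exhaustion.

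## References

[BFIR] R. Brunetti, K. Fredenhagen, P. Imani, K. Rejzner, *The locality axiom in quantum field theory and tensor products of $C^*$-algebras*, Rev. Math. Phys. 26 (2014), 1450010. Theorem numbers and descriptions of the proof refer to arXiv:1206.5484.

[BFV] R. Brunetti, K. Fredenhagen, R. Verch, *The generally covariant locality principle – a new paradigm for local quantum field theory*, Commun. Math. Phys. 237 (2003), 31–68.

[Bu] D. Buchholz, *Product states for local algebras*, Commun. Math. Phys. 36 (1974), 287–304.

[Ca] J. W. Calkin, *Two-sided ideals and congruences in the ring of bounded operators in Hilbert space*, Ann. of Math. 42 (1941), 839–873.

[DL] S. Doplicher, R. Longo, *Standard and split inclusions of von Neumann algebras*, Invent. Math. 75 (1984), 493–536.

[Fe] C. J. Fewster, *The split property for quantum field theories in flat and curved spacetimes*, arXiv:1601.06936.

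[FF] J. Feldman, J. M. G. Fell, *Separable representations of rings of operators*, Ann. of Math. 65 (1957), 241–249.

[FR] K. Fredenhagen, K. Rejzner, *Quantum field theory on curved spacetimes: axiomatic framework and examples*, arXiv:1412.5125.

[GR] Z. Gyenis, M. Rédei, *Categorial subsystem independence as morphism co-possibility*, arXiv:1702.03545.

[GU] S. Geffen, D. Ursu, *Simplicity of crossed products by FC-hypercentral groups*, arXiv:2304.07852.

[Ha] M. Hamana, *Tensor products for monotone complete $C^*$-algebras, I*, Japan. J. Math. 8 (1982), 259–283.

[JP] M. Junge, G. Pisier, *Bilinear forms on exact operator spaces and $B(H)\otimes B(H)$*, Geom. Funct. Anal. 5 (1995), 329–363.

[Ro] H. Roos, *Independence of local algebras in quantum field theory*, Commun. Math. Phys. 16 (1970), 238–246.

[Ta] M. Takesaki, *Theory of Operator Algebras I*, Springer, 1979, Chapters I and IV.
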